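\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dloc}{d^{\mathrm{loc}}_{\mathrm{GH}}}

\begin{document}
\title{\textsc{Less Lengthy Graphs Likewise Look Locally Like Lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini and Hutchcroft showed that a large bounded degree graph with volume at most a constant times its diameter resembles $\R$, at some scale, near a positive fraction of its vertices. We show that volume $\diam^{1+o(1)}$ is enough, with no condition on the degrees: there is then a single scale at which $(1-o(1))\diam$ vertices see a line. The exponent cannot be increased. We also find the optimal order of the Gromov-Hausdorff error and, for balls rescaled by their diameters, its exact asymptotics, in which the leading constant is $\frac13\log 3$.
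\end{abstract}

\section{Introduction}

In this note we determine how large the diameter of a finite graph must be, in terms of its volume, to force the graph to resemble $\R$ near many of its vertices, and how close the resemblance has to be. For a connected graph $G=(V,E)$ with graph metric $d$, a vertex $v$ and a scale $r>0$, put
\[
\cE_G(v,r)=\dloc\Bigl(\bigl(V,\,r^{-1}d,\,v\bigr),\,\bigl(\R,\,d_\R,\,0\bigr)\Bigr).
\]
Here $d_\R(x,y)=|x-y|$, and $\dloc$ is the \emph{local Gromov-Hausdorff metric}, recalled in Section~\ref{sec:GH}.

\begin{theorem}\label{thm:main}
Let $G_n=(V_n,E_n)$ be finite connected graphs such that $|V_n|\to\infty$ and $|V_n|\leq \diam(G_n)^{1+o(1)}$. Then there are scales $r_n$ and sets $A_n\subseteq V_n$ such that
\[
\liminf_{n\to\infty}\frac{|A_n|}{\diam(G_n)}\geq 1
\qquad\text{and}\qquad
\lim_{n\to\infty}\,\sup_{v\in A_n}\cE_{G_n}(v,r_n)=0.
\]
On the other hand, for each $0<\eta\leq 1/50$ there are arbitrarily large trees $G$ of maximum degree three with $|V|\leq\diam(G)^{1+\eta}$ in which $\cE_G(v,r)\geq\eta/4$ for every vertex $v$ and every $r>0$.
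\end{theorem}

This strengthens the main theorem of Benjamini and Hutchcroft \cite{BH}. They assume that $|V_n|\leq C\diam(G_n)$ and that the degree distributions are uniformly integrable, and obtain sets with $\liminf|A_n|/|V_n|\geq 1/C$, each vertex of which has a good scale of its own. Their proof takes a Benjamini-Schramm limit of the graph with a longest geodesic marked and applies the ergodic theorem along this geodesic. It gives no rate of convergence. Theorem~\ref{thm:main} drops the degree assumption, extends the volume assumption to the largest possible range, and uses one scale for the whole of $A_n$. Its second half supports their expectation that a polynomial volume bound has no comparable consequence. Transitive graphs behave differently: for these, Benjamini, Finucane and Tessera \cite{BFT} showed that a polynomial bound forces subsequential convergence to a torus.

The closest results in the continuum belong to the circle of ideas around Jones's travelling salesman theorem \cite{Jones}. Bishop and Jones \cite{BJ} proved that a planar continuum that is $\beta$-far from a line at all locations and scales has dimension at least $1+c\beta^2$. Azzam \cite{Azzam} proved a bound of the same form for all compact connected metric spaces, with lines replaced by approximate geodesics, and suggested that the square might be an artefact in that setting. David and Schul \cite{DS} proved that a doubling curve of finite length is Gromov-Hausdorff close to a segment at most locations and scales. In contrapositive form, the theorems of \cite{BJ,Azzam} produce a flat ball in a space of dimension close to one. We treat only graph metrics, but we find the optimal number of flat balls and a linear relation between flatness and the volume exponent. Our proofs use none of these results.

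\medskip

\noindent\textbf{Quantitative bounds.}
The first half of Theorem~\ref{thm:main} comes from an inequality valid in every finite connected graph. A set of vertices is \textbf{$R$-separated} if distinct elements of it are at distance at least $R$.

\begin{theorem}\label{thm:quant}
Let $G=(V,E)$ be a finite connected graph, let $R\geq1$, and let $S\subseteq V$ be $R$-separated with $|S|\geq2$. For every $0<\delta\leq1$ there is a scale $r$ such that
\[
\#\bigl\{v\in V:\cE_G(v,r)\leq\delta\bigr\}\geq \tfrac12|S|R-4|V|R^{-c\delta},
\]
where $c=1/16000$. In particular, at some scale there are at least $\diam(G)-4|V|\diam(G)^{-c\delta}$ such vertices.
\end{theorem}

A star with long legs shows that the factor $\frac12$ is best possible, and the exponent $c\delta$ cannot be replaced by $4\delta$ (Remark~\ref{rem:exponent}). The diameter need not be large compared to the volume for the theorem to be useful. It shows that a positive fraction of the vertices see a line whenever there are $R$-separated sets of size at least $2$ and of order $|V|/R$, with $R\to\infty$ however slowly.

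\medskip

\noindent\textbf{The sharp constant.}
If we look at one ball at a time and rescale it by its diameter, the extremal problem can be solved to first order. Write $B(v,r)$ for the closed ball of radius $r$ about $v$, with the metric inherited from $G$. For $r\geq1$ set
\[
\beta(v,r)=\dGH\biggl(\Bigl(B(v,r),\,\frac{d}{\diam B(v,r)},\,v\Bigr),\,\Bigl([-\tfrac12,\tfrac12],\,d_\R,\,0\Bigr)\biggr),
\qquad \beta(v)=\min_{r\geq1}\beta(v,r).
\]
Given integers $0\leq m<D$ and $N\geq D+2$, let $\delta^*(N,D,m)$ be the least $\delta$ such that every connected graph with at most $N$ vertices and diameter at least $D$ has more than $m$ vertices $v$ with $\beta(v)\leq\delta$. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:sharp}
Let $\lambda=\log\bigl(\frac{N-m}{D-m}\bigr)\big/\log(N-D)$. Along any sequence of triples $(N,D,m)$ with $N-D\to\infty$ and $\lambda\to0$,
\[
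\delta^*(N,D,m)=\Bigl(\frac{\log3}{3}+o(1)\Bigr)\lambda .
\]
The lower bound is attained by trees of maximum degree at most four.
\end{theorem}

Consider for example the regime of \cite{BH}, in which $|V|\leq CD$ with $D=\diam(G)$ and $C>1$ fixed, and let $0\leq p<1$. Then more than $pD$ vertices satisfy
\[
\beta(v)\leq\Bigl(\frac{\log 3}{3}+o(1)\Bigr)\frac{1}{\log D}\log\frac{C-p}{1-p},
\]
and no smaller constant works. We check below that $\cE_G(v,r)\geq\beta(v)$ for all $r$. Thus Theorems~\ref{thm:quant} and~\ref{thm:sharp} together show that the best bound on $\cE_G$ that can be guaranteed for more than $pD$ vertices has order exactly $1/\log D$, whether or not the scale may depend on the vertex. The constant $\frac13\log3$ refers to our normalisation of balls, and we do not determine the corresponding constant for $\dloc$.

When $|V|$ is much larger than $\diam(G)$, a longest geodesic may carry side branches at every location and scale, and the good vertices must be sought on these branches, or on theirs. We therefore decompose the entire graph into geodesics. If few vertices are good at some scale, there must be many geodesics of a somewhat smaller length. These have to be spoiled in their turn, so the total length grows at a compound rate as the scale decreases. In Theorem~\ref{thm:sharp}, spoiling a segment by branches that cut it into $b$ parts costs a length proportional to $b$, and reduces the logarithm of the scale by at most $\log b$ on average. The constant arises as the maximum of $(\log b)/b$ over integers $b$.

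\subsection{The Gromov-Hausdorff metric}\label{sec:GH}

We use the conventions of \cite{BH}; see \cite{BBI} for background. A \textbf{correspondence} between pointed metric spaces $(X,d_X,x_0)$ and $(Y,d_Y,y_0)$ is a subset of $X\times Y$ that contains $(x_0,y_0)$ and projects onto both factors. Its \textbf{distortion} is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over pairs of its elements $(x,y)$ and $(x',y')$. The distance $\dGH$ is half the infimal distortion of a correspondence, and $\dloc$ is the sum over integers $k\geq1$ of $2^{-k}$ times the distance $\dGH$ between the balls of radius $k$ about the base points. Thus, dropping the subscript $G$,
\begin{equation}\label{eq:w}
\cE(v,r)=\frac1r\sum_{k\geq1}2^{-k}w(v,kr),\quad\text{where}\quad
w(v,r)=\dGH\Bigl(\bigl(B(v,r),d,v\bigr),\bigl([-r,r],d_\R,0\bigr)\Bigr).
\end{equation}
We always have $w(v,r)\leq r$, with equality if $r<1$. If $\diam B(v,r)=2r$ then $w(v,r)=2r\beta(v,r)$.

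For general $r\geq1$, let $\Delta=\diam B(v,r)$ and $w=w(v,r)$. Comparing diameters gives $0\leq 2r-\Delta\leq2w$, and the triangle inequality gives $\beta(v)\Delta\leq w+(2r-\Delta)/2\leq 2w$. As $\beta(v)\leq1/2$, it follows that $2r\beta(v)\leq3w$. This also holds when $r<1$, so \eqref{eq:w} yields
\begin{equation}\label{eq:compare}
\cE(v,r)\geq\tfrac43\beta(v)\geq\beta(v)\qquad\text{for all $r>0$.}
\end{equation}

\section{Proof}

We write $x\wedge y=\min\{x,y\}$ and $x_+=\max\{x,0\}$.

\medskip

\noindent\textbf{Farthest-point geodesics.}
Let $G=(V,E)$ be finite and connected with at least two vertices. We use a version of the farthest-point traversal of Gonzalez \cite{Gonzalez} in which a whole geodesic is added at each step. Let $o$ be an endpoint of a longest geodesic and let $T_0=\{o\}$. As long as $T_{j-1}\neq V$, choose a vertex at maximal distance $h_j$ from $T_{j-1}$ and a shortest path $\gamma_j(0),\ldots,\gamma_j(h_j)$ from $T_{j-1}$ to that vertex. Put
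\[
P_j=\{\gamma_j(1),\ldots,\gamma_j(h_j)\},\qquad T_j=T_{j-1}\cup P_j.
\]
We call $P_j$ a \textbf{branch}, and call $p$ the \textbf{height} of the vertex $\gamma_j(p)\in P_j$. The branches partition $V\setminus\{o\}$, we have $\diam(G)=h_1\geq h_2\geq\cdots$, and
\begin{equation}\label{eq:height}
d\bigl(\gamma_j(p),T_{j-1}\bigr)=p.
\end{equation}
For $t\geq0$, let $T(t)$ be the union of the branches with $h_j>t$, and let $\nu(t)$ be their number. The corresponding geodesics form a tree with vertex set $T(t)\cup\{o\}$ and $|T(t)|$ edges. By construction, every vertex of $G$ is within distance $t$ of this tree.

The first lemma says that, away from the starting points of the other branches, each branch disturbs them in at most one place.

\begin{lemma}\label{lem:isolate}
Let $\rho\geq1$, and let $Z_j(\rho)$ be the set of vertices of height greater than $3\rho$ that lie outside $P_j$ but within distance $\rho$ of it. Every vertex of $P_j$ within distance $\rho$ of $Z_j(\rho)$ has height at most $\rho$. Moreover, $Z_j(\rho)$ has diameter at most $3\rho$ and is contained in a single branch.
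\end{lemma}

\begin{proof}
Suppose that $v\in Z_j(\rho)\cap P_i$ and $u\in P_j$ satisfy $d(u,v)\leq\rho$. Applying \eqref{eq:height} to $v$ shows that $j>i$, and applying it to $u$ then shows that $u$ has height at most $\rho$. Any two such vertices $u$ are within distance $\rho$ of each other, so $Z_j(\rho)$ has diameter at most $3\rho$. If two of its vertices lay on different branches, the one on the later branch would have height at most $3\rho$ by \eqref{eq:height}, which is excluded.
\end{proof}

\begin{lemma}\label{lem:onescale}
If $1\leq t\leq r$, then at most $15r\nu(t)$ vertices $v\in T(t)$ have $w(v,r)>3t$.
\end{lemma}

\begin{proof}
For each $j$ with $h_j>t$, discard the vertices of $P_j$ of height at most $6r$, those of height greater than $h_j-r$, and the set $Z_j(2r)$. By Lemma~\ref{lem:isolate}, this is at most $6r+2r+7r$ vertices for each $j$.

Let $v=\gamma_i(p)$ be a remaining vertex of $T(t)$. The only vertices of $T(t)\cup\{o\}$ within distance $2r$ of $v$ lie in $P_i$, so all of $B(v,r)$ is within distance $t$ of $P_i$. The function $f(u)=d(u,\gamma_i(0))-p$ is $1$-Lipschitz, is isometric on $P_i$, and maps $B(v,r)$ onto $[-r,r]\cap\Z$. Hence
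\[
|f(u)-f(u')|\leq d(u,u')\leq|f(u)-f(u')|+4t\qquad\text{for $u,u'\in B(v,r)$.}
\]
The correspondence $\{(u,x):|f(u)-x|\leq1\}$ therefore has distortion at most $4t+2\leq6t$.
\end{proof}

The next lemma expresses the compound growth described in the introduction. In both of its applications, $m$ bounds the number of good vertices.

\begin{lemma}\label{lem:average}
Let $\psi:[1,\infty)\to[0,\infty)$ be continuous with $\int_1^\infty\psi(y)y^{-2}\,dy\leq1$. Let $\alpha>0$, $m\geq0$ and $\tau\geq1$, and suppose that
\begin{equation}\label{eq:hyp}
\alpha\bigl(|T(t)|-m\bigr)\leq t\sum_{j:\,h_j>t}\psi(h_j/t)\qquad\text{for all $1\leq t\leq\tau$.}
\end{equation}
Then for every set $I$ of indices $j$ with $h_j\geq\tau$,
\[
\sum_{j\in I}h_j-m\leq\bigl(|V|-m\bigr)\tau^{-\alpha}+\sum_{j\in I}\int_0^\tau\psi(h_j/t)\,dt.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:hyp} by $t^{\alpha-1}$ and integrate over $[1,\tau]$. With $\tau_j=h_j\wedge\tau$, this gives
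\[
\sum_jh_j(\tau_j^\alpha-1)-m(\tau^\alpha-1)\leq\sum_j\tau_j^\alpha\int_0^{\tau_j}\psi(h_j/t)\,dt .
\]
The substitution $y=h_j/t$ shows that the $j$th integral is at most $h_j$. For $j\notin I$ we may therefore cancel the $j$th term on the right against $h_j\tau_j^\alpha$ on the left. It remains to use $\sum_jh_j\leq|V|$ and divide by $\tau^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $m$ be the maximum over $r>0$ of $\#\{v:\cE(v,r)\leq\delta\}$. Given $t\geq1$, put $r=78t/\delta$. Since $\sum_{k\geq1} k^32^{-k}=26$, it follows from \eqref{eq:w} that every $v\in T(t)$ with $\cE(v,r)>\delta$ has $w(v,kr)>3k^3t$ for some $k\geq1$. This $k$ satisfies $k^2t\leq r$, because $w(v,kr)\leq kr$.

By Lemma~\ref{lem:onescale}, each such $k$ accounts for at most $15kr\nu(k^3t)$ vertices of $T(k^3t)$. If instead $v\notin T(k^3t)$, then for some $1\leq l<k$ the vertex $v$ lies on a branch with
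\[
l^3t<h_j\leq(l+1)^3t\leq 2lr.
\]
For each $l$ these branches contain at most $2lr\nu(l^3t)$ vertices. Altogether,
\[
|T(t)|-m\leq17r\sum_{k\geq1}k\,\nu(k^3t)\leq\frac{1326\,t}{\delta}\sum_{j:\,h_j>t}(h_j/t)^{2/3}.
\]
Thus \eqref{eq:hyp} holds with $\psi(y)=\frac13y^{2/3}$ and $\alpha=\delta/4000$. Apply Lemma~\ref{lem:average} with $\tau=R^{1/4}$ and $I=\{j:h_j>R^{1/2}\}$. For $j\in I$ we have $\int_0^\tau\psi(h_j/t)\,dt=h_j^{2/3}\tau^{1/3}\leq h_jR^{-1/12}$, so that
\begin{equation}\label{eq:m}
m\geq|T(R^{1/2})|-|V|R^{-\alpha/4}-|V|R^{-1/12}.
\end{equation}

For each $t\geq0$, a closed walk around the tree on $T(t)\cup\{o\}$ has length $2|T(t)|$ and passes within distance $t$ of every point of $S$. Hence $2|T(t)|\geq|S|(R-2t)$. Taking $t=0$ gives $|S|R\leq2|V|$, and taking $t=R^{1/2}$ then gives $|T(R^{1/2})|\geq\frac12|S|R-2|V|R^{-1/2}$. Together with \eqref{eq:m} this proves the first assertion. For the second, let $S$ consist of the endpoints of a longest geodesic.
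\end{proof}

\medskip

\noindent\textbf{The distance from a ball to a segment.}
For Theorem~\ref{thm:sharp} we need to know precisely how much extra length it takes to push a ball a given distance away from a segment. Let $\widehat G$ be the geodesic space obtained from $G$ by regarding each edge as an interval of length one.

\begin{lemma}\label{lem:geometry}
Let $\gamma:[0,h]\to\widehat G$ be a unit speed geodesic between two vertices, let $t,R>0$, and let $X\subseteq[R,h-R]\cap\Z$. Let $(Q_j)_{j\in\cA}$ be finitely many paths, of lengths $q_j$. Suppose that every point of $\widehat G$ within distance $3R$ of $\gamma(X)$ is within distance $t$ of $\gamma$ or of some $Q_j$.

Then there are a family $\cJ$ of disjoint compact intervals and a partition of $\cA$ into nonempty sets $(\cA_J)_{J\in\cJ}$ with the following properties. Each $J\in\cJ$ has length at most $\ell_J:=\sum_{j\in\cA_J}(q_j+5t)$. If $x\in X$, $0<r\leq R$ and $s\geq0$ satisfy
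\begin{equation}\label{eq:budget}
\sum_{J:\,J\cap[x-r,x+r]\neq\emptyset}(\ell_J-s)_+\leq s,
\end{equation}
then $w(\gamma(x),r)\leq s+2t+1$.
\end{lemma}

\begin{proof}
For $u\in\widehat G$ let
\[
f(u)=\tfrac12\bigl(d(u,\gamma(0))-d(u,\gamma(h))+h\bigr)\in[0,h],\qquad g(u)=d\bigl(u,\gamma(f(u))\bigr).
\]
The function $f$ is $1$-Lipschitz and $f(\gamma(z))=z$. Hence $g(u)$ is at most twice the distance from $u$ to $\gamma$. In particular $g\leq2t$ on the closed $t$-neighbourhood $\Gamma$ of $\gamma$.

Call the connected components of the union of the closed $t$-neighbourhoods of the $Q_j$ \emph{clumps}. For a clump $K$, let $\ell_K=\sum_{j:\,Q_j\subseteq K}(q_j+5t)$. If $K$ contains $n$ of the paths, these can be connected to each other by $n-1$ geodesics of length at most $2t$. Any three points $u,u_1,u_2\in K$ can be connected to them by geodesics of length at most $t$. The resulting network has length at most $\ell_K-2t$, and walking around it gives
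\begin{equation}\label{eq:perimeter}
d(u,u_1)+d(u,u_2)+d(u_1,u_2)\leq2\ell_K-4t.
\end{equation}
In particular $\diam K\leq\ell_K$, so $f(K)$ is a compact interval of length at most $\ell_K$. Let $\cJ$ be the set of components of $\bigcup_Kf(K)$, and let $\cA_J=\{j:f(Q_j)\subseteq J\}$. Then $\ell_J$ is the sum of $\ell_K$ over the clumps with $f(K)\subseteq J$, and it bounds the length of $J$.

We first show that
\begin{equation}\label{eq:g}
g(u)\leq\ell_K\qquad\text{if $u\in K$ and $d(u,\gamma(X))\leq R$.}
\end{equation}
This is clear if $u\in\Gamma$ or $\ell_K\geq2R$, so suppose that neither holds. Follow a geodesic from $u$ to $\gamma(0)$, and let $u_1$ be its first point in $\Gamma$. Until it reaches $u_1$ or has travelled distance $2R$, this geodesic is covered by the clumps and so stays in $K$. Since $K$ is closed and has diameter less than $2R$, we conclude that $u_1\in K$. In the same way, some $u_2\in K\cap\Gamma$ lies on a geodesic from $u$ to $\gamma(h)$. Choose $z_1,z_2$ with $d(u_i,\gamma(z_i))\leq t$. Then
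\[
\bigl|d(u,\gamma(0))-d(u,u_1)-z_1\bigr|\leq t,\qquad\bigl|d(u,\gamma(h))-d(u,u_2)-(h-z_2)\bigr|\leq t,
\]
and consequently
\[
|f(u)-z_1|+|f(u)-z_2|=\max\bigl\{|z_1-z_2|,\,|2f(u)-z_1-z_2|\bigr\}\leq d(u_1,u_2)+2t.
\]
Adding the bounds $g(u)\leq d(u,u_i)+t+|f(u)-z_i|$ for $i=1,2$ and using \eqref{eq:perimeter} proves \eqref{eq:g}.

Now fix $x,r,s$ satisfying \eqref{eq:budget}. Translate the parameter of $\gamma$, the function $f$ and the intervals so that $x=0$, and forget the intervals that miss $[-r,r]$. Let $v=\gamma(0)$ and let $\widehat B$ be the closed ball of radius $r$ about $v$ in $\widehat G$, so that $f(\widehat B)=[-r,r]$. Put $\ell(z)=\ell_J$ if $z\in J$, and $\ell(z)=0$ if $z$ lies in no interval. Let $u,u'\in\widehat B$. Each of these points lies in $\Gamma$ or in a clump, so \eqref{eq:g} gives
\begin{equation}\label{eq:a}
g(u)\leq\ell(f(u))+2t.
\end{equation}
Furthermore,
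\begin{equation}\label{eq:b}
d(u,u')\leq|f(u)-f(u')|+\ell_J+4t\qquad\text{if $f(u),f(u')\in J$.}
\end{equation}
Indeed, if $u$ and $u'$ lie in a common clump then $d(u,u')\leq\ell_J$, and otherwise $g(u)+g(u')\leq\ell_J+4t$.

We stretch $f$ apart at the intervals with $\ell_J>s$. Let
\[
\phi(z)=\sum_{J\subseteq(-\infty,z)}(\ell_J-s)_+-\sum_{J\subseteq(z,\infty)}(\ell_J-s)_+ .
\]
By \eqref{eq:budget} we have $|\phi(z)|\leq s-(\ell(z)-s)_+$, and hence
\begin{equation}\label{eq:phi1}
|\phi(z)|\leq s,\qquad|\phi(z)|+\ell(z)\leq2s.
\end{equation}
If $z\leq z'$ and no interval contains both, then
\begin{equation}\label{eq:phi2}
\phi(z')-\phi(z)\geq(\ell(z)-s)_++(\ell(z')-s)_+\geq\ell(z)+\ell(z')-2s.
\end{equation}
Let $F(u)$ be the point of $[-r,r]$ nearest to $f(u)+\phi(f(u))$, so that $|F(u)-f(u)|\leq|\phi(f(u))|$. We claim that the correspondence
\[
\mathscr R=\bigl\{(u,F(u)):u\in\widehat B\bigr\}\cup\bigl\{(\gamma(z),z):z\in[-r,r]\bigr\}
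\]
has distortion at most $2s+4t$. This suffices, since every point of $\widehat B$ is within distance $1$ of the subset $B(v,r)$.

For $(u,y),(u',y')\in\mathscr R$ we have $|y-y'|\leq|f(u)-f(u')|+2s\leq d(u,u')+2s$. It remains to show that $d(u,u')\leq|y-y'|+2s+4t$. This is trivial for two pairs of the second kind. For one pair of each kind, \eqref{eq:a} and \eqref{eq:phi1} give
\[
d(u,\gamma(z))\leq g(u)+|\phi(f(u))|+|F(u)-z|\leq|F(u)-z|+2s+2t.
\]
For two pairs of the first kind, suppose that $z=f(u)\leq z'=f(u')$. Then $F(u')-F(u)$ is at least the minimum of
\[
z'-z+\phi(z')-\phi(z),\qquad r-z-\phi(z),\qquad r+z'+\phi(z'),\qquad 2r,
\]
so we must bound $d(u,u')-2s-4t$ by each of these four numbers. The fourth bound is trivial. The first follows from \eqref{eq:b} and $\ell_J\leq 2s$ if $z$ and $z'$ lie in a common interval $J$, and from \eqref{eq:a} and \eqref{eq:phi2} otherwise. The third is the mirror image of the second. By \eqref{eq:phi1}, the second follows from
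\begin{equation}\label{eq:end}
d(u,u')\leq r-z+\ell(z)+4t.
\end{equation}
If $z$ and $z'$ lie in a common interval, \eqref{eq:end} follows from \eqref{eq:b}. If $z\leq0$, it follows from \eqref{eq:a} by travelling from $u$ to $u'$ via $\gamma(z)$ and $v$. In the remaining case $z>0$ and some $y\in[z,z']$ lies in no interval. By continuity, a geodesic from $v$ to $u'$ contains a point $u''$ with $f(u'')=y$. Then $d(u'',u')\leq r-y$, while $d(u,u'')\leq\ell(z)+y-z+4t$ by \eqref{eq:a}. Adding these gives \eqref{eq:end}.
\end{proof}

\medskip

\noindent\textbf{An entropy bound.}
We next bound the total weight needed to violate \eqref{eq:budget} at many locations and scales. The problem is akin to that of de Bruijn and Erd\H{o}s \cite{dBE} on the gaps left by successively subdividing a circle. Set $\kappa=3/\log3$, so that $b\geq\kappa\log b$ for every integer $b\geq2$.

\begin{lemma}\label{lem:entropy}
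Let $\theta>0$, let $n_0\geq2$, and let $R\geq n_0$ be an integer. Let $Y\subseteq\Z$ be finite, and let $\cJ$ be a finite family of disjoint intervals that avoid $Y$, with weights $\ell_J\geq0$. Suppose that for every $x\in Y$ and every integer $n_0<n\leq R$,
\begin{equation}\label{eq:violate}
\sum_{J:\,J\cap[x-r,x+r]\neq\emptyset}(\ell_J-\theta n)_+\geq\theta n,\qquad\text{where }r=\lfloor(n-1)/2\rfloor.
\end{equation}
Then $\sum_{J}(\ell_J\wedge2\theta R)\geq\kappa\theta\,(|Y|-R)_+\log(R/n_0)$.
\end{lemma}

\begin{proof}
Replacing each $\ell_J$ by $\ell_J\wedge2\theta R$ preserves \eqref{eq:violate}, so we may assume that all weights are at most $2\theta R$. A \emph{block} is a set of consecutive elements of $Y$, and its weight is the total weight of the intervals contained in its convex hull. We show by induction that a block of size $n\leq R$ has weight at least $\kappa\theta n\log(n/n_0)$. The lemma follows by taking $\lfloor|Y|/R\rfloor$ disjoint blocks of size $R$.

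There is nothing to prove if $n\leq n_0$. Otherwise, apply \eqref{eq:violate} at a median $x$ of the block, noting that $[x-r,x+r]$ lies in the convex hull of the block. Let $b-1\geq1$ be the number of nonzero terms in the sum. The corresponding intervals have total weight at least $b\theta n$. As they avoid $Y$, they lie in the convex hull and cut the block into at least $2$ and at most $b$ smaller blocks, of sizes $n_1,n_2,\ldots$. By induction and the convexity of $y\log y$, the weight of the block is at least
\[
b\theta n+\kappa\theta\sum_{i\geq1}n_i\log\frac{n_i}{n_0}\geq b\theta n+\kappa\theta n\log\frac{n}{bn_0}\geq\kappa\theta n\log\frac n{n_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Fix $0<\eps<1$. Choose $M\geq2$, depending only on $\eps$, so large that $\Lambda=24M/\eps$ satisfies $12+\log\Lambda\leq(1+\eps)\log M$. Put
\[
\zeta=\frac{1+\eps}{1-\eps},\qquad\delta=\frac{\zeta^3\lambda}{\kappa},\qquad\theta=(1-\eps)\delta,\qquad\alpha=\frac{\kappa\theta}{1+\eps}=\zeta^2\lambda.
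\]
Suppose that $|V|\leq N$, that $\diam(G)\geq D$, and that at most $m$ vertices of $G$ have $\beta(v)\leq\delta$. We derive a contradiction when $\lambda$ is small enough and $N-D$ is large enough in terms of $\eps$. In particular we may assume that $\delta\leq1/2$.

Our aim is to verify \eqref{eq:hyp}. Given $t\geq1$, let $n_0=6t/(\eps\delta)$ and $R=\lceil Mn_0\rceil$, so that $R\geq 2t$ and $2\delta R\leq\Lambda t$. For each $i$ with $h_i>t$, let
\[
X_i=(12R,h_i-R]\cap\Z,\qquad\cA_i=\bigl\{j:h_j>t,\ Z_j(4R)\cap P_i\neq\emptyset\bigr\}.
\]
The sets $\cA_i$ are disjoint by Lemma~\ref{lem:isolate}. Let $Q_j$ be the initial segment of $\gamma_j$ of length $h_j\wedge4R$. A point of $\widehat G$ within distance $3R$ of $\gamma_i(X_i)$ is within distance $2t$ of a vertex of $T(t)\cup\{o\}$, and this vertex is within distance $4R$ of $\gamma_i(X_i)$. By \eqref{eq:height} and Lemma~\ref{lem:isolate}, it lies in $P_i$ or in some $Q_j$ with $j\in\cA_i$. Lemma~\ref{lem:geometry} therefore applies to $\gamma_i$, $X_i$ and $\cA_i$, with $2t$ in place of $t$. It provides a family $\cJ_i$ of intervals with weights $\ell_J=\sum_{j\in\cA_J}\bigl((h_j\wedge4R)+10t\bigr)$.

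Let $Y_i$ be the set of $x\in X_i$ that lie in no interval of $\cJ_i$ and have $\beta(\gamma_i(x))>\delta$. Let $x\in Y_i$, let $n_0<n\leq R$, and let $r=\lfloor(n-1)/2\rfloor$. The ball $B(\gamma_i(x),r)$ has diameter $2r$, so
\[
w(\gamma_i(x),r)>2\delta r\geq\delta(n-2)\geq\theta n+6t-1\geq\theta n+4t+1.
\]
Hence \eqref{eq:budget} fails with $s=\theta n$. This verifies the hypothesis of Lemma~\ref{lem:entropy}, which gives
\begin{equation}\label{eq:perbranch}
\kappa\theta\,(|Y_i|-R)_+\log M\leq\sum_{j\in\cA_i}\bigl((h_j\wedge\Lambda t)+10t\bigr).
\end{equation}
The intervals of $\cJ_i$ contain at most $\sum_{J\in\cJ_i}(\ell_J+1)\leq15\sum_{j\in\cA_i}(h_j\wedge R)$ integers. Also $(|X_i|-R)_+=(h_i-14R)_+\geq h_i-14(h_i\wedge R)$. It follows that
\[
\sum_{i:\,h_i>t}(|Y_i|-R)_+\geq|T(t)|-m-29\sum_{j:\,h_j>t}(h_j\wedge R).
\]
Summing \eqref{eq:perbranch} over $i$ and using $29\kappa<80$, we obtain
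\[
\kappa\theta\bigl(|T(t)|-m\bigr)\log M\leq t\sum_{j:\,h_j>t}\psi_0(h_j/t),\qquad
\psi_0(y)=(y\wedge\Lambda)+10+80(\delta y\wedge\Lambda)\log M.
\]
If $\delta$ is small enough in terms of $\eps$, then
\[
\int_1^\infty\frac{\psi_0(y)}{y^2}\,dy=11+\log\Lambda+80\delta\Bigl(1+\log\frac\Lambda\delta\Bigr)\log M\leq(1+\eps)\log M.
\]
Thus \eqref{eq:hyp} holds for all $t\geq1$ with $\psi=\psi_0/((1+\eps)\log M)$. This function is bounded by a constant $\Psi$ depending only on $\eps$.

Write $k=N-D$ and $L=D-m$, so that $k^\lambda=1+k/L$, and put $\tau=k^{1-\eps}$. We may assume that $\lambda\leq\alpha\leq\eps$, in which case $h_1\geq L\geq k^{1-\lambda}\geq\tau$. Lemma~\ref{lem:average} with $I=\{1\}$ gives
\[
L\tau^\alpha\leq L+k+\Psi\tau^{1+\alpha}\leq L+k+\Psi k^{1-\eps^2}\leq L+(1+\eps)k
\]
when $k$ is large. By Bernoulli's inequality, $k^{(1-\eps)\alpha}\leq(1+k/L)^{1+\eps}=k^{(1+\eps)\lambda}$. This says that $\alpha\leq\zeta\lambda$, contradicting $\alpha=\zeta^2\lambda$. Hence $\delta^*(N,D,m)\leq\zeta^3\lambda/\kappa$ eventually, and we let $\eps\downarrow0$.
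\end{proof}

\medskip

\noindent\textbf{Trees that never look like lines.}
All our lower bounds come from one family of trees. They are discrete, ternary relatives of the antenna set studied by Bishop and Tyson \cite{BT}.

\begin{proposition}\label{prop:trees}
Let $0<a\leq1/100$, and let $L\geq1/a$ and $m\geq0$ be integers. There is a tree of diameter at least $L+m$ with at most
\[
m+L\exp\bigl(2a\log_3(aL)+40a\bigr)
\]
vertices, all but at most $m$ of which satisfy $\beta(v)\geq\frac23a(1-7a)$. Its maximum degree is at most four, and is three if $m=0$.
\end{proposition}

\begin{proof}
We define trees $H_l$ for integers $l\geq1$, each with two distinguished leaves at distance $l$, called its \emph{ends}. If $l<1/(2a)$ then $H_l$ is a path of length $l$. Otherwise write $l=l_1+l_2+l_3$ with each $l_i\in\{\lfloor l/3\rfloor,\lceil l/3\rceil\}$, and glue $H_{l_1}$, $H_{l_2}$ and $H_{l_3}$ end to end. At each of the two resulting \emph{joints}, attach a copy of $H_{\lceil al\rceil}$ by one of its ends. We call these five subtrees the \emph{pieces} of $H_l$. In this case $l\geq50$, so $\lceil al\rceil\leq\lfloor l/3\rfloor$, and it follows by induction that $H_l$ has diameter $l$.

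The required tree consists of a central vertex with four arms, each attached by one of its ends: a copy of $H_L$, two copies of $H_{\lceil6aL\rceil}$, and a path of length $m$, which we call the \emph{tail}. The claims about the diameter and the degrees are clear.

Let $\xi_n$ be the maximum of $|E(H_l)|/l$ over $l\leq3^n$. Then $\xi_n=1$ if $3^n<1/(2a)$. If $3^{n-1}<l\leq3^n$ and $H_l$ is not a path, then its pieces have indices at most $3^{n-1}$, with sum at most $l+2al+2$. Hence $\xi_n\leq(1+2a+6\cdot3^{-n})\xi_{n-1}$. For $n=\lceil\log_3L\rceil$ this gives
\[
\log\xi_n\leq2a\bigl(\log_3(2aL)+2\bigr)+18a\leq2a\log_3(aL)+24a.
\]
The number of vertices is at most $m+(L+12aL+3)\xi_n\leq m+(1+15a)L\xi_n$, which implies the stated bound.

Let $v$ be any vertex other than the $m$ non-central vertices of the tail, and let $r\geq1$. Write $B=B(v,r)$, $\Delta=\diam B$ and $\beta=\beta(v,r)$, so that $2\beta\Delta$ is the infimal distortion of a correspondence between $B$ and $[-\Delta/2,\Delta/2]$. Since the interval is connected, every such correspondence relates some two distinct vertices to arbitrarily close points, and so has distortion at least $1$. This gives $\beta\geq2a/3$ if $\Delta\leq3/(4a)$, and we assume from now on that $\Delta>3/(4a)$.

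Let $\pi$ be a path of length $\Delta$ in $B$, and obtain $\pi'$ from it by deleting $\lceil2a\Delta\rceil$ edges at each end. The length $\Delta'$ of $\pi'$ satisfies $\Delta'\geq(1-7a)\Delta>1/(2a)$. If at least three quarters of the edges of $\pi'$ lie in the tail, then $B$ contains a vertex at distance at least $\frac34\Delta'\geq0.69\Delta$ from $v$. As $v$ corresponds to $0$, this forces $2\beta\geq0.19$ and we are done. So we assume that fewer than three quarters do.

A \emph{side path} is a path that starts on $\pi'$ and is otherwise disjoint from $\pi$. We claim that there is either one side path of length at least $\frac43a\Delta'$, or a pair of side paths of length at least $a\Delta'$ with different starting points.

Suppose first that the centre is an interior vertex of $\pi'$. Then $\Delta'\leq4L$ by our assumption about the tail. Of the three arms other than the tail, at least one is not used by $\pi$, and it contains a side path of length at least $6aL\geq\frac43a\Delta'$.

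Otherwise $\pi'$ lies in one of these three arms. Take a minimal copy of some $H_l$ in the recursive construction that contains $\pi'$. Then $l\geq\Delta'>1/(2a)$, so this copy has five pieces, and by minimality at least one of its joints is interior to $\pi'$. At each such joint, the piece not used by $\pi$ contains a side path of length at least $al$. If both joints are interior to $\pi'$, we have the required pair. If only one is, then $\pi'$ lies in two pieces, so that $\Delta'\leq2\lceil l/3\rceil\leq3l/4$ and $al\geq\frac43a\Delta'$. This proves the claim.

Every vertex of $\pi'$ lies on the path from $v$ to one of the endpoints of $\pi$, so the first $\lceil2a\Delta\rceil$ edges of any side path lie in $B$. The claim therefore shows that, for some $b\in\{2,3\}$, the ball $B$ contains a subtree with $b+1$ leaves and at least $\Delta+\frac23ab\Delta'$ edges. Given a correspondence, choose a point of the interval for each leaf, and visit the leaves in the order of these points before returning to the first. This closed walk crosses each edge of the subtree at least twice. Its length is at most $2\Delta$ plus $b$ times the distortion. Hence
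\[
2\Delta+\tfrac43ab\Delta'\leq2\Delta+2b\beta\Delta,
\]
and so $\beta\geq\frac23a\Delta'/\Delta\geq\frac23a(1-7a)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Fix $0<\eps<1$, let $k=N-D$ and $L=D-m$, and put $a=\frac12(1-\eps)\lambda\log3\leq\lambda$. From $k^\lambda=1+k/L$ we get $L\geq k^{1-\lambda}$ and
\[
\frac{(k\wedge L)\log2}{\log k}\leq\lambda L\leq\frac{k}{\log k}.
\]
So eventually $a\leq1/100$ and $1\leq aL\leq k$, and
\[
2a\log_3(aL)+40a\leq(1-\eps)\lambda\log k+40\lambda\leq\lambda\log k.
\]
The tree of Proposition~\ref{prop:trees} then has at most $m+Lk^\lambda=N$ vertices and diameter at least $D$. It shows that $\delta^*(N,D,m)\geq\frac23a(1-7a)=(1-\eps-o(1))\frac{\log3}{3}\lambda$.
\end{proof}

\begin{remark}\label{rem:exponent}
Let $\delta\leq1/200$, and take $a=2\delta$ and $m=0$ in Proposition~\ref{prop:trees}. By \eqref{eq:compare}, no vertex has $\cE(v,r)\leq\delta$ at any scale. On the other hand $|V|=O(L^{1+4\delta/\log3})$, so $L-4|V|L^{-4\delta}>0$ for large $L$. Thus Theorem~\ref{thm:quant} is false with $c=4$.
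\end{remark}

It remains to read off Theorem~\ref{thm:main} from Theorem~\ref{thm:quant} and Proposition~\ref{prop:trees}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D_n=\diam(G_n)$ and $|V_n|=D_n^{1+\eta_n}$, so that $D_n\to\infty$ and $\eta_n\to0$. Put $\delta_n=c^{-1}\bigl(\eta_n+(\log D_n)^{-1/2}\bigr)$, which tends to zero. For large $n$, Theorem~\ref{thm:quant} provides a scale $r_n$ for which the set $A_n=\{v:\cE_{G_n}(v,r_n)\leq\delta_n\}$ satisfies
\[
|A_n|\geq D_n-4|V_n|D_n^{-c\delta_n}=\bigl(1-4e^{-\sqrt{\log D_n}}\bigr)D_n.
\]
This proves the first assertion.

For the second, apply Proposition~\ref{prop:trees} with $a=\eta/2$ and $m=0$. The resulting tree has diameter at least $L$, and it has at most $e^{40a}L^{1+\eta/\log3}\leq L^{1+\eta}$ vertices when $L$ is large. By \eqref{eq:compare}, every vertex satisfies $\cE(v,r)\geq\frac23a(1-7a)\geq\eta/4$ for every $r>0$.
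\end{proof}

\end{document}
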